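\documentclass[leqno]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\newtheorem{IntroCor}[IntroThm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BB}{Bia\l ynicki-Birula}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title{Sharp bounds for the numbers of Bia\l ynicki-Birula cells}
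\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b_k$ be the number of $k$-dimensional \BB{} cells of a smooth complete $\Gm$-variety of dimension $n$ with finite fixed locus, in any characteristic.
We prove that $b_k\geq 1$ for $0\leq k\leq n$, assuming neither projectivity nor filterability.
\BB{} asserted this in 1973. Gonzales and Lowen recently found an error in his argument and left the statement open.
We also prove that $b_k\leq\binom nk$ whenever the decomposition is a stratification.
So a variety with a \BB{} stratification has at most $2^n$ fixed points and Picard number at most $n$.
Both bounds are sharp, and the upper one is attained by non-projective varieties in every dimension $n\geq 3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gm$ act with finitely many fixed points on a smooth complete variety $X$ of dimension $n$.
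Each fixed point $p$ has a positive and a negative cell,
\[
X_p^+=\Big\{x\in X \;\Big|\; \lim_{t\to0}t\cdot x=p\Big\},\qquad
X_p^-=\Big\{x\in X \;\Big|\; \lim_{t\to\infty}t\cdot x=p\Big\},
\]
and the positive cells form the \emph{\BB{} decomposition} of $X$.
\begin{thm}[{\cite[\S4]{BB73}}]
The cell $X_p^+$ is locally closed. It is equivariantly isomorphic to the sum of the positive weight spaces of $T_pX$.
\end{thm}
The simplest invariants of the decomposition are the numbers
\[
b_k=\#\{p\in X^{\Gm}\mid \dim X_p^+=k\}.
\]
They are the even Betti numbers of $X$, with $b_k=\dim H^{2k}(X)$.
This paper determines how small they can be in general, and how large they can be when the cells stratify $X$.

If $X$ is projective, the powers of an ample class show that $b_k\geq1$ for $0\leq k\leq n$.
\BB{} stated the same conclusion for every complete $X$ \cite[Theorem 4.6]{BB73}, and deduced that there are at least $n+1$ fixed points.
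Gonzales and Lowen showed that the proposition on which his proof rests is false \cite[Example 5.14]{GL}.
They recovered both statements for \emph{filterable} decompositions, those in which the cells can be ordered so that all initial unions are closed.
They left both statements open in the non-filterable case.
We prove them in Section~\ref{sec:lower}.
The argument allows an arbitrary fixed locus.
For a component $F$ of $X^{\Gm}$, let $d(F)$ be the number of positive weights of $T_xX$ at a point $x\in F$.

\begin{IntroThm}[\ref{thm:nonvanishing}, \ref{cor:nogap}]\label{A}
Let $X$ be a smooth complete $\Gm$-variety of dimension $n$.
For each $0\leq k\leq n$, some component $F$ of $X^{\Gm}$ satisfies $d(F)\leq k\leq d(F)+\dim F$.
\end{IntroThm}

\begin{IntroCor}[\ref{cor:everydim}]\label{B}
If the fixed locus is finite, then $X$ has a \BB{} cell of every dimension from $0$ to $n$.
In particular it has at least $n+1$ fixed points. If it has exactly $n+1$, then it is projective.
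\end{IntroCor}

In the other direction, toric surfaces already show that the $b_k$ are unbounded for fixed $n$.
Suppose however that the decomposition is a \emph{stratification}, so that the closure of each cell is a union of cells.
This holds for flag varieties. More generally it holds whenever positive and negative cells meet transversely \cite[Theorem 5]{BB76}, which is the algebraic form of the Morse--Smale condition.
Gonzales and Lowen found that, among toric varieties, the property is very restrictive.
\begin{thm}[{\cite[Theorem E]{GL}}]
A smooth projective toric variety has a \BB{} stratification for some admissible cocharacter if and only if its polytope is combinatorially a product of simplices.
\end{thm}
See \cite{MMW} for related results on polytopes.
The proof of this theorem reduces to the two-dimensional faces of the polytope, and a general $\Gm$-variety has no such faces.
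To our knowledge, it was not known whether the number of cells in a \BB{} stratification is bounded in terms of the dimension, even for projective threefolds.
Our main theorem gives the optimal bound for all smooth complete varieties.

\begin{IntroThm}[\ref{thm:upper}]\label{C}
Let $X$ be a smooth complete $\Gm$-variety of dimension $n$ with finite fixed locus.
If its \BB{} decomposition is a stratification, then
\[
(k+1)\,b_{k+1}\leq\sum_{j=0}^k(n-2j)\,b_j
\qquad\text{and}\qquad
b_k\leq\binom nk
\qquad\text{for } 0\leq k\leq n.
\]
\end{IntroThm}

Together with Corollary~\ref{B}, this places the cell counts of any stratification between those of $\PP^n$ and those of $(\PP^1)^n$.
It also gives obstructions that do not refer to the action.

\begin{IntroCor}[\ref{cor:picard}, \ref{cor:chern}]\label{D}
Suppose a smooth complete variety $X$ of dimension $n\geq1$ has a $\Gm$-action with finite fixed locus whose cells form a stratification.
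Then $X$ has Euler characteristic at most $2^n$ and Picard number at most $n$.
Over $\mathbb{C}$, its Chern numbers satisfy $c_1c_{n-1}\geq n\,c_n$, with equality exactly when the Euler characteristic is $2^n$.
\end{IntroCor}

To prove Theorem~\ref{C} we construct a substitute for the edge graph of the polytope.

\begin{IntroThm}[\ref{thm:graph}]\label{E}
Let $X$ be a smooth complete $\Gm$-variety with finite fixed locus and filterable decomposition.
There is a directed multigraph on $X^{\Gm}$ in which each vertex $p$ has $\dim X_p^+$ entering edges and $\dim X_p^-$ leaving edges, and in which every edge follows a nonempty directed chain of $\Gm$-orbits.
\end{IntroThm}

The edges come from pairing positive tangent weights with negative ones.
Such pairings are classical for circle actions on almost complex manifolds. See Hattori \cite{Hat}, and Jang--Tolman \cite[Proposition 2.2]{JT} for a refinement by index that goes back to Kosniowski.
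Godinho and Sabatini \cite{GS} study the resulting multigraphs.
Those pairings are extracted from identities between Euler characteristics, whereas we need each edge to point in the direction of the flow.
We obtain this from a vanishing statement for local cohomology along the cells.
The filtration we use is Kempf's \cite{Kem}, which Wu \cite{Wu} applied to holomorphic Morse theory.
The additional step is to split the forms of weight one by Cartan's formula.
Theorem~\ref{E} also bounds the number of fixed points of any filterable decomposition in terms of its longest chain of orbits (Corollary~\ref{cor:height}).

Finally, the extremal varieties for Theorem~\ref{C} need not resemble the toric ones.

\begin{IntroThm}[\ref{thm:example}]\label{F}
For every $n\geq3$ there is a smooth complete non-projective $\Gm$-variety of dimension $n$ whose \BB{} decomposition is a stratification with $2^n$ cells.
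\end{IntroThm}

The construction is an equivariant version of Hironaka's non-projective threefold.
We do not classify the varieties that have a \BB{} stratification.
Nor do we decide whether the sequence $b_0,\dots,b_n$ must be unimodal when $X$ is not projective.

\section{Notation}\label{sec:notation}

\subsection*{Varieties}
We work over an algebraically closed field $\K$ of any characteristic.
Varieties are integral and separated, and subvarieties are closed unless we say otherwise.
Two standard facts will be used repeatedly.
A normal $\Gm$-variety is covered by $\Gm$-stable affine open sets \cite[Corollary 2]{Sum}.
The complement of a nonempty affine open set in a variety is empty or pure of codimension one \cite[Tag 0BCV]{Stacks}.

\subsection*{Cells}
Let $X$ be a smooth complete $\Gm$-variety, and let $F$ be a component of $X^{\Gm}$.
The points whose limit as $t\to0$ lies in $F$ form a locally closed subvariety $X_F^+$.
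The limit map $X_F^+\to F$ is a Zariski locally trivial fibration. Its fibre $X_x^+$ over $x$ is equivariantly isomorphic to the positive part of $T_xX$, which has dimension $d(F)$ \cite[\S4]{BB73}.
There is exactly one $F$ for which $X_F^+$ is dense, and hence open. We call it the \emph{source}.
For an isolated fixed point $p$ we have $d(p)=\dim X_p^+$ and $\dim X-d(p)=\dim X_p^-$.

\subsection*{The orbit graph}
Assume now that $X^{\Gm}$ is finite.
As in \cite{GL}, we write $p\to q$ if some non-fixed point $x$ has $\lim_{t\to\infty}t\cdot x=p$ and $\lim_{t\to0}t\cdot x=q$.
These arrows form the directed graph $\Gamma_X$.
We write $p\prec q$ if $\Gamma_X$ has a directed path of positive length from $p$ to $q$. We write $p\preceq q$ if $p\prec q$ or $p=q$.
For a $\Gm$-stable subvariety $Z$, let $Z^{\uparrow}$ be the limit as $t\to0$ of a general point of $Z$.
We need the following results of Gonzales and Lowen.
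\begin{enumerate}[(G1)]
\item Every fixed point $p$ of a $\Gm$-stable subvariety $Z$ satisfies $p\preceq Z^{\uparrow}$ \cite[Theorem 4.4]{GL}.
\item The decomposition is filterable if and only if $\Gamma_X$ has no directed cycle.
In that case every total order extending $\preceq$ has closed initial unions of cells, and the negative decomposition is also filterable \cite[Theorem 5.4, Remark 5.5, Corollary 5.6]{GL}.
\item The decomposition is a stratification if and only if $p\to q$ implies $d(p)<d(q)$.
This property is preserved by reversing the action and by taking products \cite[Theorem 6.3, Corollary 6.4, Proposition 6.10]{GL}.
\end{enumerate}
In particular, stratifications are filterable.
By (G2), in a filterable decomposition the cells indexed by a downward closed set of fixed points have closed union.

\subsection*{Cohomology}
We write $H^i(X)$ for $\ell$-adic cohomology, where $\ell$ is invertible in $\K$, and we ignore Tate twists.
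The virtual Poincar\'e polynomial is additive, and it is multiplicative in Zariski locally trivial fibrations.
By purity \cite[Corollaire 3.3.9]{Del}, it equals the Poincar\'e polynomial on smooth complete varieties.
So for every smooth complete $\Gm$-variety, filterable or not,
\begin{equation}\label{eq:betti}
\dim H^i(X)=\sum_F\dim H^{i-2d(F)}(F),
\end{equation}
where $F$ runs over the components of $X^{\Gm}$.

Equivariant cohomology $H^*_{\Gm}(X)$ is computed on the spaces $(X\times(\A^{r+1}\setminus0))/\Gm$ with $r$ large.
It is an algebra over $H^*_{\Gm}(\mathrm{pt})=\Ql[\lambda]$, where $\lambda$ has degree $2$.
The Gysin sequence gives exact sequences
\begin{equation}\label{eq:gysin}
H^{i-2}_{\Gm}(X)\xrightarrow{\ \lambda\ }H^i_{\Gm}(X)\longrightarrow H^i(X).
\end{equation}
For a complete $\Gm$-variety $Z$ of dimension $c$, possibly singular, the trace map is a $\Ql[\lambda]$-linear map
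$\int_Z\colon H^*_{\Gm}(Z)\to\Ql[\lambda]$.
It lowers degrees by $2c$ and sends the class of a smooth fixed point to $1$.

\section{Cells of every dimension}\label{sec:lower}

In this section $X$ is a smooth complete $\Gm$-variety of dimension $n$ with arbitrary fixed locus.
Without an ample class, we have no evident reason for a product of divisors to be nonzero in ordinary cohomology.
We work instead with a long product of divisors in equivariant cohomology.
The first lemma shows that a vanishing Betti number makes every such product highly divisible by $\lambda$.

\begin{Lm}\label{lm:divisible}
Suppose $H^{2k}(X)=0$ for some $k\geq1$.
Then every product of $N\geq k-1$ elements of $H^2_{\Gm}(X)$ lies in $\lambda^{N-k+1}H^{2k-2}_{\Gm}(X)$.
\end{Lm}
\begin{proof}
The case $N=k-1$ is trivial.
By \eqref{eq:gysin} we have $H^{2k}_{\Gm}(X)=\lambda H^{2k-2}_{\Gm}(X)$.
So multiplication by an element of $H^2_{\Gm}(X)$ carries $H^{2k-2}_{\Gm}(X)$ into $\lambda H^{2k-2}_{\Gm}(X)$.
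The claim follows by induction on $N$.
\end{proof}

The second lemma produces a product that is not so divisible.

\begin{Lm}\label{lm:product}
Let $F$ be the source of $X$, and suppose $c=d(F)>0$.
There are $\Gm$-stable divisors $D_1,\dots,D_N$ and a $\Gm$-stable subvariety $Z$ of dimension $c$ such that
$\int_Z[D_1]\cdots[D_N]\neq0$ in $\Ql[\lambda]$.
\end{Lm}
\begin{proof}
Cover $X\setminus F$ by nonempty $\Gm$-stable affine open subsets $U_1,\dots,U_N$ of $X\setminus F$, and put $D_i=X\setminus U_i$.
Since $X$ is smooth, each $D_i$ is a Cartier divisor. As sets, $D_1\cap\dots\cap D_N=F$.

Each $U_i$ meets the dense set $X_F^+$, so it meets the general fibre of $X_F^+\to F$.
Choose $x\in F$ such that $X_x^+$ meets every $U_i$, and let $Z$ be the closure of $X_x^+$.
The fibre $X_x^+$ is closed in the open set $X_F^+$, which contains $F$. Hence $Z\cap F=\{x\}$.

Identify $X_x^+$ with $\A^c$, on which $\Gm$ acts linearly with positive weights.
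The divisor $D_i$ contains the origin but does not contain $\A^c$.
Its restriction to $\A^c$ is therefore defined by a nonzero weighted homogeneous polynomial of some degree $w_i>0$, and $[D_i]|_x=\pm w_i\lambda$.
So the product $\theta=[D_1]\cdots[D_N]$ satisfies $\theta|_x\neq0$.

The class $[D_i]$ lifts to cohomology with supports in $D_i$.
Hence $\theta$ lifts to cohomology with supports in $F$, and $\theta|_Z$ lifts to cohomology with supports in $\{x\}$.
The point $x$ has the open neighbourhood $\A^c$ in $Z$.
By excision, the equivariant cohomology of $Z$ with supports in $\{x\}$ is freely generated over $\Ql[\lambda]$ by the class $[x]$.
Thus $\theta|_Z=a[x]$ for some $a\in\Ql[\lambda]$, and $a\neq0$ because $\theta|_x\neq0$.
We conclude that $\int_Z\theta=a\neq0$.
\end{proof}

\begin{Thm}\label{thm:nonvanishing}
Let $X$ be a smooth complete $\Gm$-variety whose source has codimension $c$.
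Then $H^{2k}(X)\neq0$ for $0\leq k\leq c$.
\end{Thm}
\begin{proof}
The source $F$ has $d(F)=c$.
Suppose that $H^{2k}(X)=0$ with $1\leq k\leq c$.
Take $Z$ and $\theta=[D_1]\cdots[D_N]$ from Lemma~\ref{lm:product}.
Since $\int_Z\theta$ is a nonzero element of degree $2N-2c$, we have $N\geq c\geq k$.
Lemma~\ref{lm:divisible} then gives $\theta=\lambda^{N-k+1}\gamma$ with $\gamma\in H^{2k-2}_{\Gm}(X)$.
But $\int_Z\gamma=0$, because $2k-2<2c$.
Hence $\int_Z\theta=0$, a contradiction.
\end{proof}

\begin{Cor}\label{cor:nogap}
For each $0\leq k\leq n$, some component $F$ of $X^{\Gm}$ satisfies $d(F)\leq k\leq d(F)+\dim F$.
\end{Cor}
\begin{proof}
For $k\geq c$, take the source.
For $k\leq c$, Theorem~\ref{thm:nonvanishing} and \eqref{eq:betti} give a component $F$ with $H^{2k-2d(F)}(F)\neq0$.
\end{proof}

\begin{Cor}\label{cor:everydim}
Suppose $X^{\Gm}$ is finite. Then $b_k\geq1$ for $0\leq k\leq n$, so $X$ has at least $n+1$ fixed points.
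If it has exactly $n+1$, then $X$ is projective.
\end{Cor}
\begin{proof}
The inequality is Corollary~\ref{cor:nogap}.
Suppose there are exactly $n+1$ fixed points, with $n\geq1$. Then $\dim H^2(X)=b_1=1$.

The dense cell is an affine space, so it has trivial Picard group and only constant units.
Therefore $\Pic X$ is freely generated by the components of its complement.
Being finitely generated, $\Pic X$ coincides with the N\'eron--Severi group, whose rank is at most $\dim H^2(X)$.
So the complement of the dense cell is an irreducible divisor $H$, and $\Pic X=\mathbb{Z}H$.

On a complete variety no nonzero effective divisor is linearly equivalent to zero.
Hence the complement of each nonempty affine open set is linearly equivalent to a positive multiple of $H$.
It follows that $X$ is covered by affine nonvanishing loci of sections of positive powers of $\mathcal{O}(H)$. So $H$ is ample.
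\end{proof}

\section{The weight graph}\label{sec:graph}

Until Theorem~\ref{thm:graph}, let $Y$ be a smooth complete $\Gm$-variety with finite fixed locus and filterable decomposition.
For $p\in Y^{\Gm}$, let $e(p)$ be the codimension of $Y_p^+$ in $Y$.
Let $u(p)$ and $v(p)$ be the multiplicities of the weights $+1$ and $-1$ in $T_pY$.
Our aim is to match the weights $+1$ with the weights $-1$ compatibly with $\prec$.

We grade functions and differential forms on $\Gm$-stable open sets by saying that $\omega$ has \emph{degree} $w$ if $t^*\omega=t^w\omega$.
A coordinate dual to a tangent vector of weight $w$ then has degree $w$.
Give $Y$ the topology whose open sets are the $\Gm$-stable Zariski open sets.
In this topology an equivariant quasi-coherent sheaf $\cF$ is the direct sum of its subsheaves $\cF_w$ of sections of degree $w$.
The stable affine open sets form a basis, so passing to this topology does not change the cohomology of $\cF$.
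The same holds for cohomology $H^i_W(\cF)$ with supports in a stable locally closed set $W$.
Thus $H^i_W(\cF_w)$ is the part of degree $w$ of $H^i_W(\cF)$.
We abbreviate its dimension to $h^i_W(\cF_w)$.

\begin{Lm}\label{lm:local}
Let $C=Y_p^+$ and $e=e(p)$.
Then $H^i_C(\Omega^j_w)=0$ if $i\neq e$ or $w<0$. Moreover
\[
h^e_C(\Omega^j_1)=
\begin{cases}
v(p)&\text{if } j=e-1,\\
u(p)+v(p)&\text{if } j=e,\\
u(p)&\text{if } j=e+1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{Lm}
\begin{proof}
The cell $C$ is smooth of codimension $e$. Let $N$ be its normal bundle.
The local cohomology sheaves of $\Omega^j$ along $C$ vanish except in cohomological degree $e$.
The remaining sheaf is exhausted by its subsheaves annihilated by the powers of the ideal of $C$.
The successive quotients of this filtration are the equivariant vector bundles
\[
\Omega^j|_C\otimes\det N\otimes(\Sym^rN^\vee)^\vee,\qquad r\geq0.
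\]
Since $C$ is affine, we get $H^i_C(\Omega^j)=0$ for $i\neq e$. We also see that $H^e_C(\Omega^j)$ is filtered by the spaces of sections of these bundles.
By the graded Nakayama lemma, the sections of an equivariant vector bundle $E$ on $C$ are isomorphic to $\mathcal{O}(C)\otimes E|_p$ as a graded vector space.

Let $a_1,\dots,a_d$ and $-c_1,\dots,-c_e$ be the positive and negative weights of $T_pY$.
Let $x_1,\dots,x_d$ and $y_1,\dots,y_e$ be variables with these degrees.
By the above, $H^e_C(\Omega^j)$ has the same graded dimensions as the span of the monomials
\[
x^\alpha y^{-\beta}\,dx_I\wedge dy_J,\qquad \alpha_i\geq0,\quad\beta_i\geq1,\quad |I|+|J|=j.
\]
Such a monomial has degree
\[
\sum_i\alpha_ia_i+\sum_{i\in I}a_i+\sum_i(\beta_i-1)c_i+\sum_{i\notin J}c_i.
\]
This is nonnegative, and it vanishes only for the monomial $\eta=(y_1\cdots y_e)^{-1}dy_1\wedge\dots\wedge dy_e$.
The monomials of degree $1$ arise from $\eta$ in exactly the following ways.
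\begin{itemize}
\item Omit a factor $dy_i$ with $c_i=1$. This gives $v(p)$ monomials with $j=e-1$.
\item Multiply by $x_i$ with $a_i=1$, or by $y_i^{-1}$ with $c_i=1$. This gives $u(p)+v(p)$ monomials with $j=e$.
\item Multiply by $dx_i$ with $a_i=1$. This gives $u(p)$ monomials with $j=e+1$.\qedhere
\end{itemize}
\end{proof}

\begin{Lm}\label{lm:global}
We have $H^i(Y,\Omega^j_w)=0$ for all $i,j$ and all $w\neq0$.
\end{Lm}
\begin{proof}
Filter $Y$ by closed unions of cells, adding one cell at a time.
The long exact sequences for cohomology with supports and Lemma~\ref{lm:local} give the vanishing for $w<0$.
By (G2) the same argument applies to the reversed action, which gives the vanishing for $w>0$.
\end{proof}

By Lemma~\ref{lm:local}, the cells contribute to the cohomology of $\Omega^j_1$ in three consecutive cohomological degrees.
We now split this sheaf into two pieces, each of which receives contributions in only two.

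Let $\xi$ be the vector field that generates the action, and let $\iota$ be contraction with $\xi$.
Both $\iota$ and $d$ preserve the degree $w$.
The Lie derivative $d\iota+\iota d$ acts on forms of degree $w$ as multiplication by $w$.
It is therefore the identity on $\Omega^j_1$, in every characteristic.
Define
\[
\cB^j=\ker\big(\iota\colon\Omega^j_1\to\Omega^{j-1}_1\big),\qquad \cB^{-1}=0.
\]
The map $\iota$ sends $\Omega^j_1$ to $\cB^{j-1}$, and $\iota d\beta=\beta$ for every section $\beta$ of $\cB^{j-1}$.
Hence, as sheaves of $\K$-vector spaces,
\begin{equation}\label{eq:split}
\Omega^j_1\cong\cB^j\oplus\cB^{j-1}.
\end{equation}

\begin{Prop}\label{prop:ideal}
Let $I\subseteq Y^{\Gm}$ be downward closed for $\preceq$, and let $j\geq0$. Then
\[
\sum_{\substack{q\in I\\ e(q)=j}}u(q)\ \leq\sum_{\substack{p\in I\\ e(p)=j+1}}v(p),
\]
with equality for $I=Y^{\Gm}$.
\end{Prop}
\begin{proof}
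Let $C=Y_p^+$ and $e=e(p)$.
By \eqref{eq:split} we have $h^i_C(\Omega^r_1)=h^i_C(\cB^r)+h^i_C(\cB^{r-1})$ for all $i$ and all $r\geq0$.
We solve these equations for increasing $r$ using Lemma~\ref{lm:local}. The result is
\[
h^e_C(\cB^{e-1})=v(p),\qquad h^e_C(\cB^e)=u(p),
\]
and all other groups $H^i_C(\cB^r)$ vanish.
So for our fixed $j$, the cell $C$ has cohomology with coefficients in $\cB^j$ in just two cases.
If $e(p)=j$, it has dimension $u(p)$ and lies in cohomological degree $j$.
If $e(p)=j+1$, it has dimension $v(p)$ and lies in cohomological degree $j+1$.

Let $Z=\bigcup_{p\in I}Y_p^+$, which is closed.
Both $Z$ and $Y\setminus Z$ have filtrations by relatively closed subsets whose successive differences are cells.
The associated long exact sequences show that $H^i_Z(\cB^j)$ and $H^i(Y\setminus Z,\cB^j)$ vanish unless $i\in\{j,j+1\}$.
They also show that
\begin{equation}\label{eq:euler}
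h^{j+1}_Z(\cB^j)-h^j_Z(\cB^j)=\sum_{\substack{p\in I\\ e(p)=j+1}}v(p)-\sum_{\substack{q\in I\\ e(q)=j}}u(q).
\end{equation}
Now consider the exact sequence
\[
H^{j-1}(Y\setminus Z,\cB^j)\longrightarrow H^j_Z(\cB^j)\longrightarrow H^j(Y,\cB^j).
\]
We have just seen that the first term vanishes. The last term vanishes by Lemma~\ref{lm:global} and \eqref{eq:split}.
So $h^j_Z(\cB^j)=0$, and \eqref{eq:euler} is nonnegative.
When $Z=Y$, both terms on the left of \eqref{eq:euler} vanish.
\end{proof}

\begin{Cor}\label{cor:match}
The occurrences of the weight $+1$ at the fixed points of $Y$ can be matched bijectively with the occurrences of the weight $-1$, in such a way that $p\prec q$ whenever a weight $+1$ at $q$ is matched with a weight $-1$ at $p$.
\end{Cor}
\begin{proof}
Fix $j\geq0$ and form a bipartite graph as follows.
One side has $u(q)$ copies of each $q$ with $e(q)=j$. The other side has $v(p)$ copies of each $p$ with $e(p)=j+1$.
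A copy of $q$ is joined to a copy of $p$ when $p\prec q$.
The two sides have the same size by Proposition~\ref{prop:ideal}.

Let $S$ be a set of fixed points $q$ with $e(q)=j$, and let $I$ be the downward closed set that it generates.
A point $p\in I$ with $e(p)=j+1$ does not belong to $S$, so it lies strictly below an element of $S$.
By Proposition~\ref{prop:ideal}, the copies of the elements of $S$ therefore have at least $\sum_{q\in S}u(q)$ neighbours.
Hall's marriage theorem gives a perfect matching.

Now take the union of these matchings over all $j$.
It covers every weight $\pm1$, since $v(p)=0$ when $e(p)=0$.
\end{proof}

\begin{Thm}\label{thm:graph}
Let $X$ be a smooth complete $\Gm$-variety with finite fixed locus and filterable decomposition.
There is a directed multigraph $G$ with vertex set $X^{\Gm}$, with edges labelled by positive integers, that has the following properties.
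\begin{enumerate}[(i)]
\item The labels of the edges entering $p$ are the positive weights of $T_pX$. The labels of the edges leaving $p$ are the absolute values of the negative weights. Both are counted with multiplicity.
\item If $G$ has an edge from $p$ to $q$, then $p\prec q$.
\end{enumerate}
\end{Thm}
\begin{proof}
Fix $m\geq1$.
The group scheme $\mu_m\subseteq\Gm$ is linearly reductive.
So its fixed scheme $X^{\mu_m}$ is smooth, with tangent space $(T_pX)^{\mu_m}$ at $p$ \cite[Theorem 13.1]{Mil}.

Let $Y$ be a connected component of $X^{\mu_m}$.
The quotient $\Gm/\mu_m\cong\Gm$ acts on $Y$ with finite fixed locus.
For this action, the weights $\pm1$ of $T_pY$ correspond to the weights $\pm m$ of $T_pX$.
The graph $\Gamma_Y$ is a subgraph of $\Gamma_X$, so the decomposition of $Y$ is filterable by (G2).

Apply Corollary~\ref{cor:match} to $Y$.
Whenever a weight $-1$ at $p$ is matched with a weight $+1$ at $q$, draw an edge from $p$ to $q$ with label $m$.
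Doing this for every $m$ and every $Y$ uses each weight of each $T_pX$ exactly once.
\end{proof}

We call any such $G$ a \emph{weight graph} of $X$.
For a smooth projective toric variety, the oriented edge graph of the polytope is an example.

\section{Stratifications}\label{sec:strat}

\subsection{The upper bound}
Throughout this subsection, $X$ is a smooth complete $\Gm$-variety of dimension $n\geq1$ with finite fixed locus.
We write $\chi=\sum_kb_k$ for the number of fixed points. By \eqref{eq:betti} this is the Euler characteristic of $X$.

\begin{Thm}\label{thm:upper}
Suppose the \BB{} decomposition of $X$ is a stratification. Then for $0\leq k\leq n$ we have
\begin{equation}\label{eq:recursion}
(k+1)\,b_{k+1}\leq\sum_{j=0}^k(n-2j)\,b_j,
\end{equation}
and $b_k\leq\binom nk$.
\end{Thm}
\begin{proof}
The decomposition is filterable, so it has a weight graph $G$.
By (G3), the function $d$ strictly increases along the edges of $G$.
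So an edge that enters a vertex with $d\leq k+1$ must leave a vertex with $d\leq k$.
A vertex with $d=j$ has $j$ entering edges and $n-j$ leaving edges. Counting edges therefore gives
\[
\sum_{j=0}^{k+1}j\,b_j\leq\sum_{j=0}^k(n-j)\,b_j,
\]
which is \eqref{eq:recursion}.

We prove $b_k\leq\binom nk$ for $k\leq n/2$ by induction.
We have $b_0=1$, since $d(p)=0$ exactly when $X_p^-$ is dense.
Suppose $k+1\leq n/2$ and that the bound holds up to $k$.
The coefficients $n-2j$ in \eqref{eq:recursion} are then positive, so
\[
(k+1)\,b_{k+1}\leq\sum_{j=0}^k(n-2j)\binom nj
=\sum_{j=0}^k\left[(j+1)\binom n{j+1}-j\binom nj\right]
=(k+1)\binom n{k+1}.
\]
For $k>n/2$, note that $b_k$ is the number of negative cells of dimension $n-k$.
The negative cells also form a stratification by (G3).
So the case already proved gives $b_k\leq\binom n{n-k}$.
\end{proof}

\begin{Cor}\label{cor:picard}
If the decomposition of $X$ is a stratification, then $\chi\leq2^n$, and $\Pic X$ is free of rank at most $n$.
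\end{Cor}
\begin{proof}
The first claim follows by summing the bounds on the $b_k$.
As in the proof of Corollary~\ref{cor:everydim}, the group $\Pic X$ is freely generated by the components of the complement of the dense cell.
These components are divisors, so they are the closures of the cells of dimension $n-1$.
Their number is $b_{n-1}\leq n$.
\end{proof}

\begin{Cor}\label{cor:chern}
Let $\K=\mathbb{C}$. If the decomposition of $X$ is a stratification, then $c_1c_{n-1}\geq n\,c_n$. Equality holds if and only if $\chi=2^n$.
\end{Cor}
\begin{proof}
A weight graph $G$ has $n\chi/2$ edges. Counting them by their heads gives $\sum_pd(p)=n\chi/2$.
Call $d(q)-d(p)$ the \emph{length} of an edge from $p$ to $q$.
The sum of all the lengths is
\[
\sum_pd(p)\big(2d(p)-n\big)=2\sum_pd(p)^2-\frac{n^2\chi}{2}.
\]
Every edge has length at least one, so
\begin{equation}\label{eq:variance}
\sum_pd(p)^2\geq\frac{n(n+1)}{4}\,\chi.
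\end{equation}
If equality holds, then every edge has length one. This gives $(k+1)b_{k+1}=(n-k)b_k$ for all $k$, and so $b_k=\binom nk$.
Conversely, if $\chi=2^n$, then $b_k=\binom nk$ for all $k$ by Theorem~\ref{thm:upper}, and \eqref{eq:variance} is an equality.

It remains to translate \eqref{eq:variance} into Chern numbers. We have $c_n=\chi$.
The Libgober--Wood identity \cite{LW}, in the form given by \cite[Theorem 1.2]{GS} and applied to the reversed action, reads
\[
c_1c_{n-1}=\sum_kb_k\left(6k(k-1)+\frac{5n-3n^2}{2}\right)
=6\sum_pd(p)^2-\frac{n(3n+1)}{2}\,\chi.
\]
So \eqref{eq:variance} is equivalent to $c_1c_{n-1}\geq n\chi$.
\end{proof}

\begin{Rmk}
Smoothness cannot be dropped from Theorem~\ref{thm:upper}.
Let $S$ be the closure in $(\PP^1)^r$ of a general two-dimensional linear subspace of $\A^r$, with $\Gm$ acting by scaling.
Its attracting sets are the subspace itself, $r$ affine lines, and the point $(\infty,\dots,\infty)$.
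They stratify the surface $S$, and $r$ can be arbitrarily large.
\end{Rmk}

The weight graph gives a bound for filterable decompositions in general.
Let $h$ be the greatest length of a directed path in $\Gamma_X$.

\begin{Cor}\label{cor:height}
Suppose the decomposition of $X$ is filterable. Then $\chi\leq1+n+\dots+n^h$.
Moreover $h\geq n$, with equality if and only if the decomposition is a stratification.
\end{Cor}
\begin{proof}
A weight graph has no directed cycles, and the vertex with $d=0$ is its only vertex with no entering edge.
So every vertex can be reached from that one by a directed path, whose length is at most $h$.
At most $n$ edges leave each vertex. This gives the bound on $\chi$.

Next we show that for every $\Gm$-stable subvariety $Z$, some directed path of length at least $\dim Z$ ends at $q=Z^{\uparrow}$.
We may assume $\dim Z>0$.
The set $Z\cap X_q^+$ is a dense affine open subset of $Z$, and it is not all of $Z$ because $Z$ is complete.
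Let $Z'$ be a component of its complement.
Then $\dim Z'=\dim Z-1$ and $q\notin Z'$, so $(Z')^{\uparrow}\prec q$ by (G1).
The claim follows by induction on $\dim Z$.

Apply the claim to cell closures, for the given action and for its reverse.
We find that each fixed point $p$ ends a path of length at least $d(p)$ and begins one of length at least $n-d(p)$.
In particular $h\geq n$.
If the decomposition is a stratification, then $h\leq n$ by (G3).
Otherwise there is an arrow $p\to q$ with $d(p)\geq d(q)$. It lies on a path of length at least $d(p)+1+n-d(q)>n$.
\end{proof}

\subsection{A non-projective example}
Let $\Gm$ act on $\PP^3$ by
\[
t\cdot[z_0:z_1:z_2:z_3]=[z_0:tz_1:t^2z_2:t^3z_3].
\]
The fixed points are the coordinate points $e_0,\dots,e_3$, and $d(e_i)=3-i$.
For $\beta,\gamma\in\K^\times$, let $C_{\beta,\gamma}$ be the orbit closure of $[1:1:\beta:\gamma]$.
It is a twisted cubic through $e_0$ and $e_3$.
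Choose $\beta$ and $\gamma$ with
\begin{equation}\label{eq:general}
\beta\neq1,\qquad\gamma\neq\beta,\qquad\gamma\neq\beta^2,
\end{equation}
and put $C=C_{1,1}$ and $C'=C_{\beta,\gamma}$.
These two curves meet only at $e_0$ and $e_3$.

We now follow Hironaka's construction \cite[Appendix B, Example 3.4.1]{Har}.
Over $\PP^3\setminus e_3$, blow up $C$ and then the strict transform of $C'$.
Over $\PP^3\setminus e_0$, blow up $C'$ and then the strict transform of $C$.
The two results agree over $\PP^3\setminus\{e_0,e_3\}$.
They glue to a smooth $\Gm$-threefold $V=V_{\beta,\gamma}$, which is proper over $\PP^3$.

\begin{Thm}\label{thm:example}
The threefold $V$ is not projective. It has eight fixed points, and its \BB{} decomposition is a stratification.
For $n\geq3$, the product $V\times(\PP^1)^{n-3}$ is a non-projective variety with a \BB{} stratification having $2^n$ cells.
\end{Thm}
\begin{proof}
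We first record a symmetry.
Reversing the order of the coordinates reverses the action, preserves $C$, and takes $C'$ to $C_{\gamma/\beta^2,\,\gamma^2/\beta^3}$.
Follow this by the diagonal automorphism that takes the latter curve to $C_{1,1}$.
We see that $V_{\beta,\gamma}$ with the reversed action is isomorphic to $V_{\beta^2/\gamma,\,\beta^3/\gamma^2}$.
The new parameters again satisfy \eqref{eq:general}.
So it is enough to make the local computations over $e_0$.

Let $x,y,z$ be the affine coordinates at $e_0$, of weights $1,2,3$.
The curve $C$ is defined by $y_1=y-x^2$ and $z_1=z-x^3$.
Its blowup has two fixed points over $e_0$.
One of them, $q_1$, has coordinates $(x,\,y_1/z_1,\,z_1)$, of weights $(1,-1,3)$.
The other has coordinates $(x,\,y_1,\,z_1/y_1)$, of weights $(1,2,1)$.
The strict transform of $C'$ passes through this second point, near which it is defined by
\[
y_2=y_1-(\beta-1)x^2,\qquad z_2=\frac{z_1}{y_1}-\kappa x,\qquad\text{where }\kappa=\frac{\gamma-1}{\beta-1}\neq1.
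\]
The second blowup replaces this point by two fixed points.
One of them, $q_2$, has coordinates $(x,\,z_2/y_2,\,y_2)$, of weights $(1,-1,2)$.
The other, $s$, has coordinates $(x,\,z_2,\,y_2/z_2)$, of weights $(1,1,1)$.

So the fixed points over $e_0$ have $d=3,2,2$. By symmetry, those over $e_3$ have $d=0,1,1$.
Together with $e_1$ and $e_2$, this makes eight fixed points.
The ones with $d=2$ are $q_1$, $q_2$ and $e_1$.
Each of these has a one-dimensional negative cell, and hence a single outgoing orbit.
We check that all three orbits tend to $s$ as $t\to0$.
\begin{itemize}
\item The orbit leaving $q_2$ lies in the fibre of the second blowup, which joins $q_2$ to $s$.
\item The orbit leaving $q_1$ lies in the fibre $x=y_1=0$ of the first blowup. Along it we have $x=0$ and $y_2/z_2=0$, while $z_2=z_1/y_1\to0$.
\item The orbit leaving $e_1$ lies in the line $y=z=0$. Along it we have $z_2=(1-\kappa)x$ and $y_2=-\beta x^2$. So $x$, $z_2$ and $y_2/z_2$ all tend to $0$.
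\end{itemize}
No arrow leaves $s$. Hence $d(p)<d(q)$ for every arrow $p\to q$ with $d(p)\geq2$.
By symmetry, the same holds for every arrow with $d(q)\leq1$.
An arrow with $d(p)\geq d(q)$ would be of one of these two kinds, so there is none.
By (G3), the decomposition is a stratification.

To see that $V$ is not projective, let $E\to C$ and $E'\to C'$ be the exceptional divisors, and let $f$ and $f'$ be their general fibres.
The fibre of $V$ over $e_0$ consists of two curves: the strict transform $l$ of the first exceptional fibre, and the second exceptional fibre $m$.
The fibre of $E'$ over $e_0$ is $m$, with multiplicity one.
The first exceptional divisor does not contain the second centre, so its strict and total transforms agree.
Hence the fibre of $E$ over $e_0$ contains both $l$ and $m$.
Numerically, then, $f'\equiv m$ and $f\equiv al+bm$ with $a,b\geq1$.
An ample divisor $H$ would satisfy $H\cdot f>H\cdot f'$.
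The same argument over $e_3$ gives $H\cdot f'>H\cdot f$. So $V$ has no ample divisor.

Finally, $V\times(\PP^1)^{n-3}$ contains $V$, so it is not projective.
It has $8\cdot2^{n-3}$ fixed points, and its decomposition is a stratification by (G3).
\end{proof}

\end{document}
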